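\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{center}
{\LARGE Topological transitivity and the Galois correspondence for compact group actions on C*-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

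\bigskip

\textbf{Abstract.} We prove a Galois correspondence for compact group actions on separable C*-algebras that commute with a topologically transitive group of automorphisms. The closed subgroups, normal or not, correspond to the invariant subalgebras that contain the fixed point algebra and are closed under approximation over its invariant ideals. Tannaka duality holds under the same hypothesis. The main step is to show that a faithful action of a compact group $G$ on $A$ is quasi-product as soon as $xA^Gy\neq0$ for all nonzero $x,y\in A$. The group need not be abelian and the fixed point algebra need not be simple.

\section{Introduction}

Let $\delta$ be a faithful action of a compact group $G$ on an operator algebra $A$, and let $\cS$ be a group of automorphisms commuting with $\delta$. For an algebra $B$ between the fixed point algebra $A^G$ and $A$, let $G^B$ be the subgroup fixing $B$ pointwise. Suppose first that $A$ is a von Neumann algebra and $\cS$ is ergodic. The duality theorem of Araki, Haag, Kastler and Takesaki \cite{AHKT} says that an automorphism which commutes with $\cS$ and fixes $A^G$ pointwise is one of the $\delta_g$. Kishimoto \cite{Ki77} proved that $B=A^{G^B}$ whenever $B$ is invariant under $G$ and $\cS$. Izumi, Longo and Popa \cite{ILP} proved this for every intermediate $B$ when $A^G$ has trivial relative commutant.

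For C*-algebras, Longo and Peligrad \cite{LP} replaced ergodicity by topological transitivity: for all nonzero $x,y\in A$ there is $s\in\cS$ with $xs(y)\neq0$. They obtained the duality theorem for abelian $G$. For general $G$ it was proved by Bratteli, Elliott and Robinson \cite{BER} under strong topological transitivity, and by Peligrad \cite{Pe92} for saturated actions; see also \cite{Pe20}. Peligrad's C*-version of Kishimoto's theorem \cite{Pe11} assumes that $\cS$ is minimal. Example 18 of that paper shows that the equality $B=A^{G^B}$ can fail under topological transitivity. The C*-version of the theorem of Izumi, Longo and Popa is due to Mukohara \cite{Mu} and Izumi \cite{Iz}, and it assumes that $A^G$ is simple. For abelian $G$ see also \cite{KM}.

The work of Mukohara and Izumi rests on quasi-product actions. These are the faithful actions on separable C*-algebras for which some faithful irreducible representation of $A$ stays irreducible on $A^G$. Bratteli, Elliott and Kishimoto \cite{BEK} characterized them by the estimate
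\[
\sup\{\|xay\| : a\in A^G,\ \|a\|\leq1\}\geq c\|x\|\|y\|\qquad(x,y\in A),
\]
with $c>0$. For abelian $G$, Bratteli, Elliott, Evans and Kishimoto \cite{BEEK} had shown that it is enough for the left side to be nonzero when $x,y\neq0$. Izumi's theorem \cite{Iz} gives the same conclusion when $A^G$ is simple. To our knowledge the general case has remained open.

In this paper we settle these questions for separable $A$ and every compact $G$. Theorem \ref{qp} and Remark \ref{bek} show that the nonvanishing condition always characterizes quasi-product actions, and that it is equivalent to primeness of $A\rtimes H$ for all closed subgroups $H$. For a connected Lie group with trivial center it is enough that $A$ and $A\rtimes G$ be prime. Theorem \ref{galois} proves duality under topological transitivity alone. It also shows that for every $\cS$-invariant intermediate algebra $B$, the algebra $A^{G^B}$ is the closure of $B$ under approximation over the invariant ideals of $A^G$. A closure over ideals plays the same role in Kharchenko's Galois theory of prime rings \cite{Kh}. Under a hypothesis that covers the counterexample in \cite{Pe11}, Theorem \ref{exact} recovers $B$ itself from a family of subgroups. We end with an example showing that strong topological transitivity is strictly stronger than topological transitivity.

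If $A\rtimes G$ is prime and the action is not quasi-product, we find a nontrivial ergodic action of $G$ on a relative commutant of the fixed point algebra. Its elements are only limits of multipliers of ideals, so they do not directly give $x,y$ with $xA^Gy=0$. We get such a pair by showing that some nonscalar element implements one of the $\delta_g$. This follows from a descent on highest weights (Theorem \ref{descent}), modelled on the commutator argument in Bieberbach's theorem on crystallographic groups.

\section{Notations and preliminary results}

Throughout, $A$ is a nonzero separable C*-algebra and $G$ is a metrizable compact group. Ideals are closed, and two sided unless stated otherwise. Square brackets around a set denote its closed linear span, and $\widetilde A$ is the unitization of $A$.

\subsection{Topologically transitive actions}

A group $\cS\subset Aut(A)$ is minimal if $0$ and $A$ are the only $\cS$-invariant hereditary C*-subalgebras. It is strongly topologically transitive if $\sum x_is(y_i)=0$ for all $s\in\cS$ forces the finite sum $\sum x_i\otimes y_i$ to vanish. Each of these conditions implies topological transitivity. An algebra is $\cS$-prime if any two nonzero $\cS$-invariant ideals have nonzero product.

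\begin{lemma}\label{tt}
Let $\cS$ be topologically transitive on $A$ and let $D\neq0$ be an $\cS$-invariant C*-subalgebra. If $x\in A$ and $Dx=0$, then $x=0$. Every multiplier of $D$ fixed by $\cS$ is a scalar.
\end{lemma}

\begin{proof}
The first assertion is immediate. Let $h$ be a nonscalar selfadjoint fixed multiplier. Choose continuous functions with $f_1f_2=0$ and $f_i(h)\neq0$, and then nonzero elements $x\in Df_1(h)$, $y\in f_2(h)D$. We get $xs(y)=0$ for all $s$, a contradiction.
\end{proof}

A state is supported in a hereditary subalgebra $D$ if its restriction to $D$ has norm one.

\begin{lemma}\label{peak}
Let $N$ be a separable C*-algebra.\newline
i) For every pure state $\varphi$ there is a decreasing sequence of nonzero hereditary C*-subalgebras $D_n$ such that $\varphi_n\to\varphi$ whenever $\varphi_n$ is a state supported in $D_n$.\newline
ii) If $D$ is a hereditary C*-subalgebra and $J=[NDN]$, there are $w_k\in[ND]$ with $\sum_kw_kw_k^*=1$ strictly in $M(J)$.
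\end{lemma}

\begin{proof}
i) By \cite{AK} there is a positive contraction $a\in\widetilde N$ at which $\varphi$ is the only state with value $1$. Replacing $a$ by $eae$, for a positive contraction $e\in N$ with $\varphi(e)=1$, we may assume $a\in N$. Let $D_n$ be the hereditary subalgebra generated by $(a-1+1/n)_+$.

ii) Apply the stabilization theorem \cite{Ka} to the Hilbert $D$-module $[ND]$, whose algebra of compact operators is $J$.
\end{proof}

For a countable discrete group $\Gamma$, let $Z=\bigotimes_{\Gamma\times\mathbb N}M_2$ carry the Bernoulli action. If $\Gamma$ acts on a C*-algebra $D$, put $D^\sharp=(D\otimes Z)\rtimes_r\Gamma$.

\begin{lemma}\label{sharp}
Every nonzero ideal of $D^\sharp$ contains $J\otimes1$ for some nonzero $\Gamma$-invariant ideal $J$ of $D$. In particular, $D^\sharp$ is prime if $D$ is $\Gamma$-prime.
\end{lemma}

\begin{proof}
We use the standard argument of \cite{Ki81}. For a finite set $\Phi\subset\Gamma\setminus\{e\}$, let $p_n\in Z$ be the product of $e_{11}$ at the site $(e,n)$ and $e_{22}$ at the sites $(s,n)$, $s\in\Phi$. Then $p_ns(p_n)=0$ for $s\in\Phi$, and $\|p_nxp_n\|\to\|x\|$ for $x\in D\otimes Z$. Let $I$ be an ideal with $I\cap(D\otimes Z)=0$. Compressing finite sums by $p_n$ shows that the canonical expectation $E_0$ satisfies $\|E_0(x)\|\leq\|x+I\|$. Since $E_0$ is faithful, $I=0$. Finally, every ideal of $D\otimes Z$ has the form $J\otimes Z$.
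\end{proof}

\subsection{Compact group actions}

Let $(A,G,\delta)$ be a C*-dynamical system. We write $N=A^G$ and $E=\int_G\delta_g\,dg$. An approximate unit of $N$ is an approximate unit of $A$. For a continuous representation $u:G\to U(d)$, put
\begin{align*}
X(u)&=\{x\in M_{1,d}(A):\delta_g(x)=xu(g)\text{ for all }g\},\\
N(u)&=\{c\in M_d(A):\delta_g(c)=u(g)^*cu(g)\text{ for all }g\}.
\end{align*}
Then $X(u)$ is an $N$-bimodule, $X(u)X(u)^*\subset N$, and $[X(u)^*X(u)]$ is an ideal of $N(u)$. The entries of these rows, for irreducible $u$, span a dense subspace of $A$. We embed $N$ diagonally in $N(u)$. The normalized trace gives a conditional expectation $\tr:N(u)\to N$ with $c\leq d^2\tr(c)$ for $c\geq0$.

Let $\lambda^\infty$ be the regular representation with countably infinite multiplicity, and let $\cK$ be the algebra of compact operators on its space. The stabilized system is $A_s=\cK\otimes A$ with the action $\Ad\lambda^\infty\otimes\delta$. For each closed subgroup $H$ there is a standard isomorphism $A_s^H\cong\cK(\ell^2)\otimes(A\rtimes H)$, compatible with the automorphisms commuting with $\delta$. Since $u\otimes\lambda^\infty\cong\lambda^\infty$, for every $u$ there is a row $\psi=\psi^u=(\psi_1,\dots,\psi_d)$ of multipliers of $A_s$ with
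\begin{equation}\label{rows}
\psi^*\psi=1_d,\qquad\psi\psi^*=1,\qquad\delta_g(\psi)=\psi u(g).
\end{equation}
These are the Hilbert spaces of isometries of Roberts \cite{Ro}.

\begin{lemma}\label{meet}
Let $P:C\to D$ be a conditional expectation between nonzero C*-algebras, and suppose that $c\leq\kappa P(c)$ for all $c\geq0$. Then every essential ideal $I$ of $C$ satisfies $I\cap D\neq0$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an increasing approximate unit of $I$. Put $t=\sup\|P(e_i)\|>0$ and take $0<\varepsilon<\min(t,1/\kappa)$. Choose $i$ with $\|P(e_i)\|>t-\varepsilon$. Functional calculus gives a positive $b\in D$ of norm one with $bP(e_i)b\geq(t-\varepsilon)b^2$. For $k\geq i$,
\[
0\leq b(e_k-e_i)b\leq\kappa\,b(P(e_k)-P(e_i))b\leq\kappa\varepsilon .
\]
As $I$ is essential, $e_k\to1$ strongly in some faithful representation of $C$. Hence $\|b^2-be_ib\|\leq\kappa\varepsilon<1$, so the map $C\to C/I$ is not isometric on $D$.
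\end{proof}

Related primeness results appear in \cite{Pe92}.

\begin{proposition}\label{prime}
Let $\delta$ be faithful and commute with a topologically transitive group $\cS$.\newline
i) For every irreducible $u$, the ideal $[X(u)^*X(u)]$ contains a nonzero $\cS$-invariant ideal $J_u$ of $N$.\newline
ii) $A\rtimes H$ is $\cS$-prime for every closed subgroup $H$.
\end{proposition}

\begin{proof}
i) Suppose first that $X(u)\neq0$. Let $I=[X(u)^*X(u)]$ and let $I^\perp$ be its annihilator in $N(u)$. By Lemma \ref{meet}, the invariant ideal $J=(I+I^\perp)\cap N$ is nonzero. Let $p,q\in M_d(A)^{**}$ be the open projections of $I$ and $J$. Then $p$ commutes with $J$ and $pJ\subset I$. So $pq$ is a multiplier of $M_d([JAJ])$ fixed by $\cS$. By Lemma \ref{tt} it is a scalar matrix, and it is nonzero because $JI\neq0$. It is a projection commuting with $u$, hence the identity matrix. Thus $J\subset I$.

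In particular, a column over $A$ or $\C$ that is annihilated by $X(u)$ is zero. Let $v$ be irreducible with $X(v)\neq0$, and let $t$ be a nonzero intertwiner from an irreducible $w$ into $u\otimes v$. Applying this observation to $u$ and then to $v$, we find $x\in X(u)$ and $y\in X(v)$ with $(x_iy_k)_{ik}\,t\neq0$. This row lies in $X(w)$. So the class of irreducibles with $X(u)\neq0$ is closed under taking components of tensor products. It is also closed under conjugation, and it separates the points of $G$. By the Peter--Weyl theorem it contains every irreducible.

ii) The hypotheses pass to $H$, so take $H=G$. Decompose $\lambda^\infty$ into irreducibles and fix one trivial summand. The diagonal blocks of $A_s^G$ are the algebras $N(u)$, and the blocks joining them to the fixed summand are the spaces $X(u)$. A nonzero ideal contains a nonzero positive $c$ in some diagonal block. By i) it contains a nonzero element $xcx^*$ of the block $N$. Since $N$ is $\cS$-prime, so is $A_s^G$.
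\end{proof}

We will also use two known results. Here $L(G)$ is the group von Neumann algebra. The Fourier algebra of $G$ acts on it by $\phi\cdot\lambda_g=\phi(g)\lambda_g$.

\begin{proposition}\label{known}
i) If $G$ acts on a unital C*-algebra $F$ with $F^G=\C$, then the invariant state is a faithful trace and all isotypic components are finite dimensional.\newline
ii) A von Neumann subalgebra of $L(G)$ that is invariant under the Fourier algebra equals $L(H)$ for a closed subgroup $H$.
\end{proposition}

\begin{proof}
See \cite{HLS} for i) and \cite{TT} for ii).
\end{proof}

\section{Quasi-product actions}

\subsection{Eigenvectors in ergodic actions}

In this subsection $G$ is a compact Lie group with identity component $G_0$ and a bi-invariant Riemannian metric. We write $\cO(G)$ for its algebra of matrix coefficients. The letter $K$ denotes constants that may change from line to line.

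Let $\delta$ be an action on a unital C*-algebra $F$ with $F^G=\C$, and let $\tau$ be the invariant trace. We assume that $F$ is a unital $\cO(G)$-module satisfying the Yetter--Drinfeld conditions:
\begin{itemize}
\item[(Y1)] for every $u$, the map $\Delta_u(f)=(u_{ij}\cdot f)_{ij}$ is a unital $*$-homomorphism from $F$ to $M_d(F)$;
\item[(Y2)] $\delta_g(\phi\cdot f)=\phi^g\cdot\delta_g(f)$, where $\phi^g(h)=\phi(g^{-1}hg)$.
\end{itemize}
By (Y1), $\|\mathrm{Tr}(cu)\cdot f\|\leq\|c\|_1\|f\|$ for $c\in M_d$. Fourier expansion therefore extends the module structure to $C^\infty(G)$, and for some fixed $k$,
\begin{equation}\label{smooth}
\|\phi\cdot f\|\leq K\|\phi\|_{C^k}\|f\|.
\end{equation}

\begin{lemma}\label{support}
i) We have $\tau(\phi\cdot f)=\phi(e)\tau(f)$, and the module structure extends to a $*$-representation of $C(G)$ on $L^2(F,\tau)$. Write $\mu_f$ for the spectral measure of $f$.\newline
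ii) If $x,x'\in F$ and $\mu_x,\mu_{x'}$ are supported in a closed set $\Omega$, then $\mu_{x^*x'}$ is supported in $\Omega^{-1}\Omega$.
\end{lemma}

\begin{proof}
i) The normalized character of $u$ acts as the unital completely positive map $P_u=\tr\circ\Delta_u$. This map commutes with $G$, so it preserves $\tau$ and is an $L^2$-contraction. Each isotypic component is thus spanned by the common fixed vectors of the $P_u$ and the ranges of the $1-P_u$. If $P_uf=f$, expanding the square gives $(\tr\otimes\tau)(|\Delta_u(f)-1\otimes f|^2)=0$. So a common fixed vector satisfies $\phi\cdot f=\phi(e)f$. If $f=(1-P_u)f'$, then $\phi\cdot f=(1-P_u)(\phi\cdot f')$, and both $f$ and $\phi\cdot f$ have trace zero. This proves the formula.

Applied to $u_{jk}\cdot(f'^*f)$, the formula shows that the matrix of operators $(u_{ij}\,\cdot\,)$ is an isometry of $\C^d\otimes L^2(F,\tau)$. It has the inverse $(\overline{u_{ji}}\,\cdot\,)$ on $\C^d\otimes F$, so it is unitary. We obtain a $*$-representation of $\cO(G)$ by bounded operators. It extends to $C(G)$ because all $*$-characters of $\cO(G)$ are point evaluations.

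ii) Fix $y\in F$. The formula $\beta(\overline\phi\otimes\phi')=\tau(y(\phi\cdot x)^*(\phi'\cdot x'))$ defines a distribution on $G\times G$ supported in $\Omega\times\Omega$. By (Y1), its value on the function $(g,h)\mapsto\chi(g^{-1}h)$ is $\tau(y\,(\chi\cdot(x^*x')))$ for $\chi\in\cO(G)$, and hence for all smooth $\chi$. This value is zero if $\chi$ vanishes near $\Omega^{-1}\Omega$.
\end{proof}

Fix a maximal torus and a system of positive roots for $G_0$. For a smooth vector $z$ put $\cE(z)=\sum_a\|L_az\|_2^2$, where $(L_a)$ is any orthonormal basis of the complexified Lie algebra. This is the quadratic form of the Casimir operator, whose eigenvalue for the highest weight $\lambda$ is at least $|\lambda|^2$. The next estimate is linear in the weights, not quadratic. It resembles an identity of Carlen \cite{Ca} for coherent state transforms.

\begin{lemma}\label{energy}
Let $x,x'\in F$ be orthonormal in $L^2(F,\tau)$, and let $m$ be the larger of $\|x^*x\|_2^2$ and $\|x'^*x'\|_2^2$. Consider the three elements of trace zero
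\[
x^*x-1,\qquad x'^*x'-1,\qquad x^*x'.
\]
i) One of them, say $z$, satisfies $\|z\|_2^2\geq m/3\geq1/3$.\newline
ii) If $x,x'$ are highest weight vectors of weights $\lambda,\lambda'$, then
\[
\cE(z)\leq K\big(|\lambda|+|\lambda'|+|\lambda-\lambda'|^2\big)\|z\|_2^2 .
\]
\end{lemma}

\begin{proof}
i) The larger of the squared $2$-norms of the first two elements is $m-1$. For the third,
\[
\|x^*x'\|_2^2=1+\tau\big((xx^*-1)(x'x'^*-1)\big)\in[2-m,\,m].
\]
Finally, $\max(m-1,2-m)\geq m/3$.

ii) Let $L$ be a unit positive root vector and $\overline L$ its conjugate. Put $y=\overline Lx$ and $y'=\overline Lx'$. We have $Lx=0$, $L(x^*)=y^*$ and $\overline L(y^*)=-cx^*$, where $0\leq c\leq K|\lambda|$. The same holds for $x'$, with a constant $c'$. Expanding $\tau(\overline L(xy^*x'x'^*))=0$ by the Leibniz rule gives
\[
\|y^*x'\|_2^2=c\|x^*x'\|_2^2-\tau\big((yx^*)^*y'x'^*\big).
\]
The same identity with $x'=x$ gives $\|y^*x\|_2^2+\|yx^*\|_2^2\leq cm$, and similarly for $x'$. It follows that $\|y^*x'\|_2^2\leq(c+\sqrt{cc'})m$, with a symmetric bound for $\|x^*y'\|_2^2$. Since $L(x^*x')=y^*x'$ and $\overline L(x^*x')=x^*y'$, these bounds control the root directions for all three elements. The torus directions contribute at most $|\lambda-\lambda'|^2m$. Now use i).
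\end{proof}

\begin{theorem}\label{descent}
If $F\neq\C$, there are a nonscalar $f\in F$ and an element $g$ centralizing $G_0$ such that $\phi\cdot f=\phi(g)f$ for all $\phi\in\cO(G)$.
\end{theorem}

\begin{proof}
For a conjugacy class $C$, let $F_C$ be the space of $G$-finite elements of trace zero whose spectral measure is supported in $C$. It is invariant under $G$ and $\cO(G)$. Class functions preserve the finite dimensional isotypic components, so the $F_C$ are mutually orthogonal and span a dense subspace of $L^2(F,\tau)\ominus\C$. If $(f_i)$ is an orthonormal basis of a nonzero finite dimensional $G$-invariant subspace of $F_C$, then $\sum\mu_{f_i}$ is a multiple of the invariant measure on $C$.

Suppose $F_C\neq0$ for some finite class $C$. Acting with an element of $\cO(G)$ whose restriction to $C$ is the indicator of a suitable point $g$ gives the required $f$. This $g$ centralizes $G_0$ because its class is finite. We therefore assume that $F_C=0$ for all finite classes and derive a contradiction.

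Call a pair $(r,\Lambda)$ \emph{attained} if there is a class $C$ within distance $r$ of $e$ such that $F_C$ contains a nonzero highest weight vector of weight $\lambda$ with $|\lambda|\leq\Lambda$. Decomposing by classes and highest weights, we see that $(r,\Lambda)$ is attained whenever some smooth $z\neq0$ of trace zero has $\mu_z$ supported within distance $r$ of $e$ and $\cE(z)\leq\Lambda^2\|z\|_2^2$.

\emph{Step 1. There is $n$ such that $(r,r^{-n})$ is attained for all small $r$.} Fix $C$ with $F_C\neq0$, and $(f_i)$ as above. As $C$ has positive dimension, it contains two points at distance $r/2$. Take smooth functions $\phi,\phi'$ supported in the balls of radius $r/5$ about these points, equal to $1$ on the balls of radius $r/10$, and with $C^{k+1}$-norms at most $Kr^{-k-1}$. For suitable $i,i'$, the squared $2$-norms of $\phi\cdot f_i$ and $\phi'\cdot f_{i'}$ are at least $r^{\dim C}/K$. Normalize these two elements to get an orthonormal pair $x,x'$. By (\ref{smooth}) and (Y2), the C*-norms of $x$, $x'$ and their first derivatives are bounded by a fixed power of $1/r$. Hence so is $\cE(z)/\|z\|_2^2$ for the element $z$ of Lemma \ref{energy} i). By Lemma \ref{support} ii), $\mu_z$ is supported within distance $r$ of $e$.

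\emph{Step 2. If $(r,\Lambda)$ is attained, so is $(2r,K\sqrt{1+\Lambda})$.} Decompose the coefficient space of a faithful representation of $G$ under conjugation by $G_0$. Let $\phi_1,\dots,\phi_p$ be highest weight vectors of the nontrivial irreducible summands. Their weights $\nu_i$ are nonzero.

Let $x\in F_C$ be a unit highest weight vector of weight $\lambda$ that attains $(r,\Lambda)$. Choose a $G_0$-orbit $O\subset C$ with $\mu_x(O)>0$. It is not a point, and the coefficient space separates its points. So some nontrivial summand, and with it some $\phi_i$, is not identically zero on $O$. By analyticity, the zeros of $\phi_i$ in $O$ form a null set for the invariant measure, and hence for $\mu_x$. Thus $\phi_i\cdot x\in F_C$ is a nonzero highest weight vector of weight $\lambda+\nu_i$. Its normalization $x'$ is orthogonal to $x$. Lemma \ref{energy} gives $z\neq0$ with $\cE(z)\leq K(1+\Lambda)\|z\|_2^2$. The measure $\mu_z$ is supported in $C^{-1}C$, which lies within distance $2r$ of $e$.

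\emph{Step 3.} Choose $\Lambda_0>1$ so that $K\sqrt{1+\Lambda}\leq\Lambda^{2/3}$ for $\Lambda\geq\Lambda_0$. Starting from Step 1, we bring the weight below $\Lambda_0$ by $l$ applications of Step 2, where $2^l=O(\log^2(1/r))$. Since $2^lr\to0$, the pair $(r',\Lambda_0)$ is attained for every $r'>0$. But the highest weight vectors with $|\lambda|\leq\Lambda_0$ span a finite dimensional space. They involve only finitely many classes, and $\{e\}$ is not among them. This is the desired contradiction.
\end{proof}

\subsection{Invariant pure states}

Until Theorem \ref{qp}, assume that $M(A)$ contains rows $\psi^u$ satisfying (\ref{rows}) for all $u$, and that $N$ is prime. Define endomorphisms of $N$ by $\rho_u(n)=\sum_i\psi_i^un\psi_i^{u*}$, so that $\psi_i^un=\rho_u(n)\psi_i^u$. Any row $x$ over $M(A)$ with $\delta_g(x)=xu(g)$ has the form
\begin{equation}\label{expand}
x=R\psi^u,\qquad\text{where }R=x\psi^{u*}\in M(N).
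\end{equation}

Let $\varphi$ be a pure state of $N$ whose GNS representation $(\sigma,\cH_\sigma)$ is faithful. Such states are comeager in the pure state space, since $N$ is separable and prime. Represent $A$ faithfully on the GNS space $\cH$ of $\varphi\circ E$. The action is implemented by a unitary representation $U$ whose fixed subspace is $\cH_\sigma$.

Call $T\in N''$ \emph{local} if $TJ+JT\subset N$ for some nonzero ideal $J$ of $N$. The local operators form a $*$-algebra. Its norm closure $N_\loc$ is Pedersen's local multiplier algebra \cite{Ped}. Let $A_\loc$ be the closed span of all the spaces $N_\loc\psi_i^u$.

\begin{lemma}\label{local}
Let $J$ be a nonzero ideal of $N$.\newline
i) $J$ acts nondegenerately on $\cH$. For each $u$, the space $[A\rho_u(J)]$ contains a nonzero ideal $J'$ of $N$.\newline
ii) Restriction to $\cH_\sigma$ is isometric on $N_\loc$.\newline
iii) $A_\loc$ is a C*-algebra on which $G$ acts continuously, with fixed point algebra $N_\loc$. The relative commutant $F=A_\loc\cap N'$ satisfies $F^G=\C$, and $u_{ij}\cdot f=\psi_i^{u*}f\psi_j^u$ defines an $\cO(G)$-module structure on $F$ satisfying (Y1) and (Y2).
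\end{lemma}

\begin{proof}
i) Let $\overline u$ be the conjugate representation. The inclusion $\rho_{\overline u}(N)\subset N$ is isomorphic to $N\subset N(\overline u)$. So $J'=\rho_{\overline u}^{-1}(J)$ is nonzero by Lemma \ref{meet}. By (\ref{expand}) we can write $\psi_i^{u*}=R\psi_i^{\overline u}$, whence $\psi_i^{u*}J'\subset[JA]$. The spaces $\psi_i^{u*}\cH_\sigma=[\psi_i^{u*}J'\cH_\sigma]$, as $u$ and $i$ vary, span $\cH$. This gives nondegeneracy. Also,
\[
J'\subset\sum_iJ'\psi_i^u\psi_i^{u*}\subset\sum_i[AJ\psi_i^{u*}]\subset[A\rho_u(J)].
\]

ii) Let $T$ be local for $J$. By i), $\|T\|$ is the supremum of $\|Tj\|=\|\sigma(Tj)\|$ over the unit ball of $J$.

iii) If $T$ is local for $J$, then $\rho_u(T)=\sum\psi_i^uT\psi_i^{u*}$ is local for $J'$. With (\ref{expand}), this shows that $A_\loc$ is closed under products and adjoints. The statements about its $G$-action follow from (\ref{rows}). By ii) and the irreducibility of $\sigma$, we have $F^G=\C$.

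If $t$ intertwines $u$ with $v$, then $\psi^vt\psi^{u*}$ lies in $M(N)$ and so commutes with $F$. Thus $\psi^{u*}f\psi^u$ is natural in $u$ and independent of the choice of $\psi^u$. Its entries commute with $N$, so the formula defines a linear action of $\cO(G)$ on $F$. Using the row $(\psi_i^u\psi_k^v)_{ik}$ for $u\otimes v$ shows that this is a module structure. Conditions (Y1) and (Y2) follow from (\ref{rows}).
\end{proof}

For the relation between such algebras and tensor functors, see \cite{NY}. The next lemma is a local form of a phenomenon found by Kishimoto \cite{Ki81} for automorphisms of simple C*-algebras. We write $(\sigma_1,\sigma_2)$ for the space of intertwiners from $\sigma_1$ to $\sigma_2$, and $\sigma_\omega$ for the GNS representation of a state $\omega$.

\begin{lemma}\label{generic}
Let $u$ be irreducible and nontrivial, and put $\rho=\rho_u$. If $F=\C$, then $(\sigma_\omega,\sigma_\omega\rho)=0$ for a comeager set of pure states $\omega$ of $N$.
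\end{lemma}

\begin{proof}
For $x\in N$ put
\[
n_x(\omega)=\max\big\{|\langle\sigma_\omega(x)V\xi_\omega,\xi_\omega\rangle| : V\in(\sigma_\omega,\sigma_\omega\rho),\ \|V\|\leq1\big\}.
\]
The functionals of $x$ that occur here are exactly the $\theta\in N^*$ satisfying $|\theta(b^*\rho(c))|^2\leq\omega(b^*b)\omega(c^*c)$ for all $b,c\in N$. By weak* compactness, $n_x$ is upper semicontinuous. Since $N$ is separable and $|n_x-n_{x'}|\leq\|x-x'\|$, the pure states at which all the $n_x$ are continuous form a comeager set. Suppose that one of them, $\omega$, has a nonzero intertwiner. We show that $F\neq\C$.

The intertwiner is a multiple of an isometry. Kadison's transitivity theorem therefore gives a contraction $x\in N$ with $n_x(\omega)=1$. Take $D_n$ as in Lemma \ref{peak} i) for $\omega$. The subspaces $\cH_n=[\sigma(D_n)\cH_\sigma]$ are nonzero and decreasing. By continuity of $n_x$ at $\omega$, there are $\varepsilon_n\to0$ such that each unit vector $\xi\in\cH_n$ has an isometry $V_\xi\in(\sigma,\sigma\rho)$ with
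\[
\|\sigma(x^*)\xi-V_\xi\xi\|\leq\varepsilon_n .
\]

Let $\xi,\xi'\in\cH_n$ be orthonormal and put $\zeta=(\xi+\xi')/\sqrt2$. Then
\[
\|(V_\xi-V_\zeta)\xi+(V_{\xi'}-V_\zeta)\xi'\|\leq(2+\sqrt2)\varepsilon_n .
\]
For $V,W\in(\sigma,\sigma\rho)$ the operator $V^*W$ is a scalar. So the two summands are orthogonal, and $\|V_\xi-V_{\xi'}\|\leq5\varepsilon_n$. Fixing $\xi$ and putting $V_n=V_\xi$, we obtain
\[
\|(\sigma(x^*)-V_n)|_{\cH_n}\|\leq7\varepsilon_n .
\]
Testing on a vector of $\cH_n\cap\cH_m$ gives $\|V_n-V_m\|\leq7(\varepsilon_n+\varepsilon_m)$. So $V_n$ converges in norm to an isometry $V\in(\sigma,\sigma\rho)$.

Take $w_k$ and $J$ as in Lemma \ref{peak} ii) for $D_n$. The sum $T_n=\sum_k\rho(w_k)x^*w_k^*$ converges strongly on $\cH$. It converges in norm after right multiplication by an element of $J$, or left multiplication by an element of $[A\rho(J)]$. Hence $T_n$ is local by Lemma \ref{local} i). We have $V_n=\sum_k\sigma\rho(w_k)V_n\sigma(w_k^*)$, and each $\sigma(w_k^*)$ has range in $\cH_n$. Therefore $\|T_n|_{\cH_\sigma}-V_n\|\leq7\varepsilon_n$.

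By Lemma \ref{local} ii), $T_n$ converges to a nonzero $T\in N_\loc$ with $Tb=\rho(b)T$ for all $b\in N$. The elements $\psi_i^{u*}T$ belong to $F$, are not all zero, and have $G$-average zero. So $F\neq\C$.
\end{proof}

\begin{proposition}\label{trivial}
Suppose that $G$ is a Lie group and that $A^H$ is prime for every closed abelian subgroup $H$ centralizing $G_0$. Then $F=\C$.
\end{proposition}

\begin{proof}
We first show that, for such $H$, an element $h\in A_\loc^H$ commuting with $A^H$ is a scalar. Otherwise we may assume that $h$ is a selfadjoint contraction with $1$ and $-1$ in its spectrum. Approximate $h$ within $1/4$ by an operator $T$ with $JTJ\subset A$ for some nonzero ideal $J$ of $N$. Since $J$ is nondegenerate, it contains a positive contraction $j$ such that the spectrum of $hj^2$ has points above $3/4$ and below $-3/4$. The real part of $\int_H\delta_k(jTj)\,dk$ is an element $a\in A^H$ with $\|a-hj^2\|\leq1/4$. The elements $a_\pm=(\pm a-1/2)_+$ are nonzero. They are supported in complementary spectral projections of $h$, and these projections commute with $A^H$. So $a_+A^Ha_-=0$, which contradicts primeness.

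Now suppose $F\neq\C$, and take $f$ and $g$ from Theorem \ref{descent}. Then $f\psi_j^u=\delta_g(\psi_j^u)f$ for all $u$ and $j$, so $fa=\delta_g(a)f$ for all $a\in A''$. The elements $f^*f$ and $ff^*$ commute with $A$. They are scalars by the first paragraph with $H=\{e\}$, so $f$ is invertible. Taking $a=f$ gives $\delta_g(f)=f$. Let $H$ be the closed subgroup generated by $g$. Then $f$ lies in $A_\loc^H$ and commutes with $A^H$. So $f$ is a scalar, a contradiction.
\end{proof}

We now drop the standing assumptions of this subsection.

\begin{theorem}\label{qp}
For an action $\delta$ of a metrizable compact group $G$ on a separable C*-algebra $A$, the following conditions are equivalent:\newline
i) $\delta$ is faithful, and $xA^Gy\neq0$ for all nonzero $x,y\in A$;\newline
ii) $A\rtimes H$ is prime for every closed subgroup $H$;\newline
iii) there is a covariant representation $(\pi,U)$ with $\pi$ irreducible and $\pi\rtimes U$ faithful.\newline
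If $G$ is a Lie group, it is enough in ii) to take $H=G$ and the closed abelian subgroups centralizing $G_0$.
\end{theorem}

\begin{proof}
i)$\Rightarrow$ii). The automorphisms $\Ad v$, for unitaries $v\in\widetilde N$, form a topologically transitive group. Apply Proposition \ref{prime}.

ii)$\Rightarrow$iii). We work in $A_s$, where all the algebras $A_s^H$ are prime. Let $u$ be irreducible and nontrivial. Apply Proposition \ref{trivial} and Lemma \ref{generic} to the action of the Lie group $G/\ker u$ on $A_s^{\ker u}$. If $G$ is a Lie group, apply them to $G$ itself; this uses only the subgroups listed in the statement. There are countably many $u$ up to equivalence. So $A_s^G$ has a pure state $\varphi$ whose GNS representation $\sigma$ is faithful and satisfies $(\sigma,\sigma\rho_u)=0$ for all of them.

Let $(\Pi,U_s)$ be the covariant GNS representation of $\varphi\circ E$. Let $T$ be a row over $\Pi(A_s)'$ that transforms by an irreducible $u$. The operator $V=\sum_i\psi_i^uT_i^*$ commutes with $U_s$, and its restriction to $\cH_\sigma$ lies in $(\sigma,\sigma\rho_u)$. If $u$ is nontrivial, then $T_i^*=\psi_i^{u*}V$ vanishes on the cyclic subspace $\cH_\sigma$, so $T=0$. If $u$ is trivial, then $T$ is a scalar on $\cH_\sigma$, hence a scalar. The entries of such rows are weakly total in $\Pi(A_s)'$, so $\Pi$ is irreducible.

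The projection $p=\int_G\lambda_g\,dg$ is full in $A_s\rtimes G$, because $\psi_i^{u*}p\psi_j^u=\int_Gu_{ij}(g)\lambda_g\,dg$. On the corresponding corner, $\Pi\rtimes U_s$ restricts to $\sigma$. So it is faithful. Finally, $\Pi=\mathrm{id}\otimes\pi$ and $U_s=\lambda^\infty\otimes U$ for a covariant pair $(\pi,U)$ with $\pi$ irreducible. The isomorphism $A_s\rtimes G\cong\cK\otimes(A\rtimes G)$ shows that $\pi\rtimes U$ is faithful.

iii)$\Rightarrow$i). The faithful extension of $\pi\rtimes U$ to $M(A\rtimes G)$ identifies $L(G)=M(C^*(G))$ with $U(G)''$. If $\delta_g$ is trivial, then $U_g$ is a scalar, so $g=e$. Averaging over $G$ gives $\pi(N)''=U(G)'$. Suppose $xNy=0$ and $y\neq0$. The projection onto the closed span of the ranges of $\pi(Ny)$ is a nonzero element of $L(G)$ annihilated by $x$. Cutting it by a minimal central projection, we get $x\int\phi(g)\lambda_g\,dg=0$ in $A\rtimes G$ for some nonzero $\phi\in\cO(G)$. Hence $x=0$.
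\end{proof}

We will use the following observation. A $G$-invariant pure state $\omega$ is the only state extending $\omega|_N$. Indeed, any extension $\omega'$ satisfies $\int\omega'\circ\delta_g\,dg=\omega$.

\begin{remark}\label{bek}
The conditions of Theorem \ref{qp} hold if and only if the action is quasi-product.
\end{remark}

\begin{proof}
A quasi-product action clearly satisfies i). By \cite[Theorem 1]{BEK}, a faithful action is quasi-product if $A\rtimes G$ is prime and the dual endomorphisms $\rho_u$ of $A_s^G$ are properly outer for all nontrivial irreducible $u$. Proper outerness means that $\inf\|cx\rho_u(c)\|=0$ for every $x\in A_s^G$, where $c$ runs over the positive elements of norm one in any given nonzero hereditary subalgebra $D$.

In the notation of the proof above, a unit vector of $[\sigma(D)\cH_\sigma]$ gives an invariant pure state of $A_s$. This state vanishes on each $x\psi_i^u$, and it is the only state extending its restriction to $D$. Lemma \ref{peak} i), applied in $D$, gives elements $c$ for which all $\|cx\psi_i^uc\|$ are arbitrarily small. Since $cx\rho_u(c)=\sum_icx\psi_i^uc\,\psi_i^{u*}$, the endomorphism $\rho_u$ is properly outer.
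\end{proof}

\section{Galois correspondence}

Let $\cS$ commute with $\delta$, and let $B$ be an $\cS$-invariant C*-subalgebra with $A^G\subset B\subset A$. The \emph{local closure} $B^\ell$ consists of those $a\in A$ such that for every $\varepsilon>0$ there is a nonzero $\cS$-invariant ideal $J$ of $A^G$ with
\[
\dist(aj,B)\leq\varepsilon\|j\|\qquad\text{for all }j\in J.
\]
If $A^G$ is $\cS$-prime, then $B^\ell$ is a closed subspace containing $B$. If $A^G$ has no nontrivial $\cS$-invariant ideal, then $B^\ell=B$. We begin with the case $\cS=\{\mathrm{id}\}$.

\begin{lemma}\label{inner}
Assume the conditions of Theorem \ref{qp}, and take $\cS=\{\mathrm{id}\}$.\newline
i) $G^{A^H}=H$ for every closed subgroup $H$.\newline
ii) Every automorphism fixing $N$ pointwise is one of the $\delta_g$.\newline
iii) $A^{G^B}\subset B^\ell$ for every intermediate C*-algebra $B$.
\end{lemma}

\begin{proof}
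Represent the system on $\cH$ as in Theorem \ref{qp} iii), and identify $N'=U(G)''$ with $L(G)$. Choose a $G$-fixed unit vector $\xi$. Its vector state $\omega$ is invariant and pure. The algebra $N$, being a corner of the crossed product, acts faithfully and irreducibly on the fixed subspace.

i) Averaging over $H$ gives $(A^H)'=L(H)$, and $\lambda_g\in L(H)$ only if $g\in H$.

ii) Suppose that $ta=a't$ with $t\in L(G)$ and $a,a'\in A$. This relation holds in $M(A\rtimes G)$, and hence in the covariant representation $(\pi\otimes1,U\otimes\lambda)$. Slicing the second factor gives
\begin{equation}\label{slice}
(\phi\cdot t)a=a'(\phi\cdot t)
\end{equation}
for every $\phi$ in the Fourier algebra.

If $\beta$ fixes $N$ pointwise, then $\omega\circ\beta=\omega$ by uniqueness of the extension. So $\beta=\Ad W$ for a unitary $W\in N'$. By (\ref{slice}) and irreducibility, $\phi\cdot W=\chi(\phi)W$ for a character $\chi$ of the Fourier algebra. This character is evaluation at some $g$, and then $W$ is a multiple of $\lambda_g$.

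iii) By (\ref{slice}) and Proposition \ref{known} ii), $B'=L(H)$ for a closed subgroup $H$, and necessarily $H=G^B$. Thus $A^H\subset B''$. The elements $y\eta$, with $u$ irreducible, $y\in X(u)$ and $\eta\in\C^d$ fixed by $u(H)$, span a dense subspace of $A^H$. It suffices to show that $y\eta\in B^\ell$.

The ideal $[X(u)^*X(u)]$ contains $J_u$ by Proposition \ref{prime} i), and $\xi\in[J_u\cH]$. So $\eta\otimes\xi$ is a limit of finite sums $\sum_kx_k^*(x_k\eta)\xi$ with $x_k\in X(u)$. Each $x_k\eta$ lies in $A^H\subset B''$. Given $\varepsilon>0$, we can therefore choose finitely many $x_k\in X(u)$ and $b_k\in B$ such that the column
\[
z=\eta-\sum_kx_k^*b_k
\]
over $\widetilde A$ satisfies $\omega(z^*z)<\varepsilon^2$. By Lemma \ref{peak} i) and uniqueness of the extension, there is a nonzero hereditary subalgebra $D\subset N$ such that the same inequality holds for every state of $A$ supported in $D$. Hence $wz^*zw^*\leq\varepsilon^2ww^*$ for $w\in[ND]$.

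Take $J$ and $w_l$ from Lemma \ref{peak} ii), and put $e_n=\sum_{l\leq n}w_lw_l^*$. Then
\[
\sum_{l\leq n}yw_lzw_l^*=(y\eta)e_n-\sum_{l\leq n}\sum_k(yw_lx_k^*)b_kw_l^* .
\]
The double sum lies in $B$, because $yw_lx_k^*\in N$. By the Cauchy--Schwarz inequality the left side has norm at most $\varepsilon\|y\|$. Multiplying on the right by $j\in J$ and letting $n\to\infty$ gives $\dist((y\eta)j,B)\leq\varepsilon\|y\|\|j\|$.
\end{proof}

The following is our main result.

\begin{theorem}\label{galois}
Let $\delta$ be a faithful action of a compact group $G$ on a separable C*-algebra $A$, and let $\cS$ be a topologically transitive group of automorphisms commuting with $\delta$.\newline
i) Every $\cS$-invariant C*-algebra $B$ with $A^G\subset B\subset A$ satisfies
\[
B^\ell=A^{G^B}.
\]
ii) The map $H\mapsto A^H$ is a bijection from the closed subgroups of $G$ onto the $\cS$-invariant intermediate C*-algebras with $B^\ell=B$. Its inverse is $B\mapsto G^B$. Normal subgroups correspond to $G$-invariant algebras.\newline
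iii) An automorphism of $A$ that commutes with $\cS$ and fixes $A^G$ pointwise equals $\delta_g$ for some $g\in G$.
\end{theorem}

\begin{proof}
The group $Aut(A)$ is Polish. So $G$ is metrizable, and $\cS$ has a countable dense subgroup $\Gamma$, with the same invariant ideals as $\cS$. Form $A^\sharp$ as in Lemma \ref{sharp}, and let $G$ act trivially on $Z$ and $\Gamma$. For every closed subgroup $H$,
\[
(A^\sharp)^H=(A^H)^\sharp,\qquad A^\sharp\rtimes H\cong(A\rtimes H)^\sharp .
\]
By Proposition \ref{prime} and Lemma \ref{sharp}, these crossed products are prime. Hence Lemma \ref{inner} applies to $A^\sharp$.

i) Put $H=G^B=G^{B^\sharp}$, and let $a\in A^H$ and $\varepsilon>0$. By Lemma \ref{inner} iii) and Lemma \ref{sharp}, there is a nonzero $\cS$-invariant ideal $J$ of $N$ with $\dist(aj\otimes1,B^\sharp)\leq\varepsilon\|j\|$ for $j\in J$. The canonical expectation followed by the trace of $Z$ is a conditional expectation from $A^\sharp$ onto $A$, and it maps $B^\sharp$ onto $B$. So $a\in B^\ell$.

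Conversely, let $a\in B^\ell$, $h\in H$ and $x=\delta_h(a)-a$. For each $\varepsilon$ we have $\|xj\|\leq2\varepsilon\|j\|$ on a nonzero invariant ideal of $N$. This ideal is essential, since $N$ is $\cS$-prime. So $\|E(x^*x)\|\leq4\varepsilon^2$, and therefore $x=0$.

ii) Lemma \ref{inner} i) for $A^\sharp$ gives $G^{A^H}=H$. The rest follows from i) and the identity $\delta_g(A^H)=A^{gHg^{-1}}$.

iii) The automorphism extends to $A^\sharp$, where it fixes $N^\sharp$ pointwise. Apply Lemma \ref{inner} ii).
\end{proof}

If $\cS$ is minimal, then $A^G$ has no nontrivial invariant ideal, so $B^\ell=B$. For separable algebras, the main theorem of \cite{Pe11} is the case where $B$ is also $G$-invariant. In the next corollary no commuting group or relative commutant appears in the hypotheses.

\begin{corollary}
Let a compact connected Lie group $G$ with trivial center act on a separable prime C*-algebra $A$. The action is quasi-product if and only if $A\rtimes G$ is prime. If $A\rtimes G$ is simple, then every C*-algebra between $A^G$ and $A$ equals $A^H$ for a unique closed subgroup $H$.
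\end{corollary}

\begin{proof}
Only the trivial subgroup centralizes $G$, so the first statement follows from Theorem \ref{qp} and Remark \ref{bek}. If $A\rtimes G$ is simple, so is its corner $N$. Apply Theorem \ref{galois} to the automorphisms $\Ad v$, for unitaries $v\in\widetilde N$.
\end{proof}

Some condition on the center is needed. The dual action of $\mathbb T^2$ on an irrational rotation algebra has a simple crossed product, but its fixed point algebra is $\C$.

When topological transitivity passes to quotients, the algebra $B$ itself can be recovered.

\begin{theorem}\label{exact}
Let a compact group $G$ act on a separable C*-algebra $A$, and let $\cS$ commute with the action. Suppose that every $\cS$-invariant closed left ideal of $A$ is a $G$-invariant two sided ideal. Let $\mathcal P$ be the set of proper $\cS$-invariant ideals $P$ for which $A/P$ is $\cS$-prime. For an $\cS$-invariant intermediate C*-algebra $B$ and $P\in\mathcal P$, put
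\[
H_P=\{g\in G:\delta_g(b)-b\in P\text{ for all }b\in B\}.
\]
Then
\[
B=\{a\in A:\delta_g(a)-a\in P\text{ for all }P\in\mathcal P\text{ and }g\in H_P\}.
\]
\end{theorem}

\begin{proof}
We use the extreme point argument of de Branges \cite{dB}. Let $a$ belong to the right side. By the Hahn--Banach and Krein--Milman theorems, it suffices to show that $f(a)=0$ for every nonzero extreme point $f$ of the unit ball of $B^\perp\subset A^*$.

An $\cS$-invariant ideal $I$ of $A$ has an approximate unit $(e_i)$ in $N$. The functional $f_I=\lim f(\,\cdot\,e_i)$ vanishes on $B$, and $\|f\|=\|f_I\|+\|f-f_I\|$. So $f_I$ is either $0$ or $f$. Let $P$ be the largest $\cS$-invariant ideal on which $f$ vanishes. If neither $I$ nor $I'$ is contained in $P$, then $f_{I\cap I'}=f$. Hence $P\in\mathcal P$.

The group $\cS$ is topologically transitive on $A/P$. Indeed, suppose $xs(y)=0$ for all $s$. The invariant left ideal generated by $x$ and the invariant right ideal generated by $y$ have zero product. Both are two sided by hypothesis, so one of them is zero.

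Apply Theorem \ref{galois} to $A/P$, with $G$ divided by the kernel of its action. For each $\varepsilon>0$ we obtain an $\cS$-invariant ideal $J$ of $N$, not contained in $P$, such that $|f(aj)|\leq\varepsilon\|j\|$ for $j\in J$. By hypothesis $I=[AJ]$ is an ideal, and $f_I=f$. Letting $j$ run through an approximate unit of $J$ gives $|f(a)|\leq\varepsilon$.
\end{proof}

\begin{example}
Let $A=C(G)\otimes\widetilde{\cK}$, with $G$ acting by left translations. Let $\cS$ be generated by the right translations and the inner automorphisms of $\widetilde{\cK}$. The $\cS$-invariant intermediate C*-algebras are exactly the algebras
\[
C(G)^{H_0}\otimes\cK+C(G)^{H_1}\otimes1,
\]
where $H_0\subset H_1$ are closed subgroups. The counterexample in \cite[Example 18]{Pe11} corresponds to the pair $(\{e\},G)$.
\end{example}

\begin{proof}
The invariant left ideals are $0$, $C(G)\otimes\cK$ and $A$. So Theorem \ref{exact} applies with $\mathcal P=\{0,\,C(G)\otimes\cK\}$.
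\end{proof}

The last example shows that the hypothesis on $\cS$ in Theorem \ref{galois} is strictly weaker than the one in \cite{BER}.

\begin{example}
Let $A$ be the universal nonunital C*-algebra generated by contractions $y_n,z_n$, $n\in\mathbb Z$, with $y_m^*z_n=z_m^*y_n$ for all $m,n$. The shift $s$ generates a group that is topologically transitive but not strongly topologically transitive.
\end{example}

\begin{proof}
We have $y_0^*s^n(z_0)-z_0^*s^n(y_0)=0$ for all $n$. One dimensional representations show that $y_0$ and $z_0$ are linearly independent, so $y_0^*\otimes z_0-z_0^*\otimes y_0\neq0$. Thus strong topological transitivity fails.

Let $a,b\in A$ be nonzero. In any representation, the relations are preserved if we multiply all generators on the right by a finite rank projection, or replace some of the pairs $(y_n,z_n)$ by zero. So $a$ is nonzero in a representation on a finite dimensional space $\cH_0$ in which the generators vanish outside a finite set $\Phi$ of indices. Put $\mathcal X=\cH_0^\Phi$ and form the rows $Y_0,Z_0:\mathcal X\to\cH_0$ of generators. The relations say that $Y_0^*Z_0=Z_0^*Y_0$. They remain true for the maps
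\[
Y=(1-\varepsilon)(Y_0,\varepsilon1,0),\qquad Z=(1-\varepsilon)(Z_0,0,\varepsilon1)
\]
from $\mathcal X$ to $\cH=\cH_0\oplus\mathcal X\oplus\mathcal X$. Extend their components by zero on $\cH\ominus\cH_0$. For small $\varepsilon$ this gives a representation $\pi$ on $\cH$ with $\pi(a)\neq0$, in which $(Y,Z):\mathcal X\oplus\mathcal X\to\cH$ is injective. Choose $\pi',\cH',\Phi',Y',Z'$ in the same way for $b$.

An operator $C:\cH'\to\cH$ satisfies $Y^*CZ'=Z^*CY'$ exactly when it annihilates, as a functional on $\cH'\otimes\overline{\cH}$, all the tensors $Z'x'\otimes\overline{Yx}-Y'x'\otimes\overline{Zx}$. By injectivity, every tensor in their span has even rank, so the span contains no nonzero elementary tensor. Hence there is a contraction $C$ satisfying this relation with $\pi(a)C\pi'(b)\neq0$. Write $C=v^*w$, where $v$ and $w$ are isometries into a common Hilbert space.

For large $n$, define a representation $\pi_n$ by using $v\pi(\cdot)v^*$ on the generators indexed by $\Phi$, using $w\pi'(s^{-n}(\cdot))w^*$ on those indexed by $n+\Phi'$, and sending the others to zero. The relation on $C$ is what makes this a representation. Approximating $a$ and $b$ by polynomials in the generators shows that $\pi_n(as^n(b))$ converges in norm to $v\pi(a)C\pi'(b)w^*\neq0$. So $as^n(b)\neq0$ for all large $n$.
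\end{proof}

\end{document}
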